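\documentclass[1p]{elsarticle}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{thm}{section}
\def\pf{\noindent\emph{Proof: }}
\def\stop{\hfill$\square$\medskip}
\providecommand{\C}[2]{\ensuremath{C^{#1,\underline{#2}}}}
\newcommand{\totl}[1]{\lceil #1\rceil}
\newcommand{\ex}{\mathbf}
\newcommand{\e}[1]{\mathfrak t^{#1}}
\newcommand{\et}[2]{\mathbf T^{#1}_{#2}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title{The Frobenius Theorem on Exploded Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

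\begin{abstract}
Parker proved that a smooth vector field on an exploded manifold has a smooth
flow. This paper extends that theorem from one real vector field to involutive
systems of complex vector fields. We give necessary and sufficient conditions
for such a system to be standard in some $\C\infty\delta$ coordinate chart, with
no restriction on the tropical part and no loss in $\delta$. We also determine
exactly the tropical types for which smooth systems always have smooth standard
coordinates. One consequence is a Newlander--Nirenberg theorem for exploded
manifolds and their families.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Integrating vector fields on an exploded manifold is the common step in
\begin{itemize}
\item constructing flows,
\item recognizing a foliation as the fibers of a map, such as a normal crossing
degeneration,
\item finding holomorphic coordinates on an almost complex exploded manifold, or
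on the fibers of a family.
\end{itemize}
The first problem is solved by Theorem 6.9 of Parker's paper \cite{iec}, which
says that the flow of a smooth vector field $v$ on $\ex B$ is smooth.
Equivalently, the line field on $\mathbb R\times\ex B$ spanned by
$\frac\partial{\partial t}+v$ is locally a coordinate direction in some smooth
chart. On a smooth manifold, all three problems are solved by Nirenberg's
complex Frobenius theorem \cite{Nirenberg}: a subbundle $V$ of the complexified
tangent bundle has standard local coordinates if $V$ and $V+\bar V$ are
involutive subbundles. We shall prove the corresponding theorem for exploded
manifolds.

The line field above never contains a nonzero integral vector. Two new things
happen for systems that do. Consider the model $\tilde z_1\tilde z_2:\et
22\longrightarrow\et 11$ for node formation, put $\zeta=\totl{\tilde z_1\tilde
z_2}$, and let $\theta_1$ be the argument of $\tilde z_1$. The equations
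\[d\log(\tilde z_1\tilde z_2)=0,\qquad dy=\abs\zeta^2d\theta_1\]
define an involutive subbundle on $\mathbb R\times\et 22$. A leaf does not close
up when followed around a vanishing cycle, and there are vanishing cycles in
every neighborhood of the node. So holonomy is a \emph{local} obstruction on an
exploded manifold.

For the second phenomenon, give $\mathbb C\times\et 11$ the smooth almost complex
structure whose $(1,0)$ forms are spanned by
\[d\log\tilde z\qquad\text{and}\qquad dw-z\,\Re(d\log\tilde z),
\qquad\text{where }z=\totl{\tilde z}.\]
The functions $\tilde z$ and $w-z\log\abs z$ are holomorphic coordinates. They
are $\C\infty1$, and there are no smooth holomorphic coordinates at $z=0$.

Theorem \ref{main} shows that nothing else goes wrong. Suppose that $V$ obeys
Nirenberg's conditions and the necessary conditions on integral vectors listed in
Definition \ref{admissible}. Then
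\begin{itemize}
\item if $V$ is $\C\infty\delta$, it has standard $\C\infty\delta$ coordinates
if and only if its two real foliations $V\cap\bar V$ and $V+\bar V$ have trivial
local holonomy;
\item if $V$ is smooth and its tropical type is nonresonant, which is a condition
on the faces of a polytope, then the holonomy is trivial and the coordinates can
be chosen smooth;
\item for every resonant type there is a smooth $V$ with trivial holonomy and no
smooth standard coordinates.
\end{itemize}
Parker's theorem is the case of the second statement in which $V$ is real, has
rank one, and contains no nonzero integral vector. The first statement implies
that an almost complex structure with vanishing Nijenhuis tensor comes from a
holomorphic exploded manifold, and gives fiberwise holomorphic coordinates in
families with fibers of any dimension.

The closest earlier results concern complex structures. Parker studies the
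$\dbar$ equation on $\C\infty1$ families of curves in \cite{reg}, and shows in
Section 4 of \cite{evc} that the explosion of Deligne--Mumford space represents
the stack of stable $\C\infty1$ families. This covers fibers of complex
dimension one. Haskins, Hein and Nordstr\"om compactify an exponentially
asymptotically cylindrical complex structure by a divisor in Theorem 3.1 of
\cite{HHN}. Locally, this corresponds to the polytope $[0,\infty)$ with no
parameters. For complex structures on the b-tangent bundle of a manifold with
boundary, Barron and Francis \cite{BF} prove a Newlander--Nirenberg theorem,
completing a formal result of Mendoza. For generalized corners, Arg\"uz and Joyce
\cite{AJ} obtain standard coordinates to infinite order along a stratum. In those
two papers the angular variables are local, so their results and ours do not
imply one another. Our coordinates are exact, are global in the angular
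variables, and are constructed on smooth parts that may be reducible and in
families that may degenerate. The idea that holonomy decides the existence of
first integrals at a singular point is familiar from the work of Mattei and
Moussu \cite{MM} on holomorphic foliations.

The proof corrects a coordinate chart one stratum at a time. Section \ref{strata}
reduces each correction to a linear equation whose solution must decay at a
prescribed rate in a cone. The logarithm of this rate is convex, and that is what
allows the equation to be solved. The real equation is treated in Section
\ref{real}, partly by integrating to infinite time as in Nelson's proof of
Sternberg's linearization theorem \cite{Nelson}. The complex equation is treated
in Section \ref{complex}, using H\"ormander's weighted $L^2$ method
\cite{Hormander} and Agmon's method for proving decay \cite{Agmon}.

\section{Frobenius structures}

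We use the definitions of \cite{iec}. Fix $0<\delta\leq1$. The word
\emph{regular} will mean $\C\infty\delta$. Exploded manifolds, functions and
subbundles are regular unless they are said to be smooth. A subbundle is
involutive if its sections are closed under the Lie bracket.

Write $N_p={}^{\mathbb Z}T_p\ex B$ for the lattice of integral vectors at $p$. The
vectors at $p$ which annihilate all real valued functions form a space $\mathbb
CN_p$ isomorphic to $N_p\otimes\mathbb C$. Its complex structure $I$ is
determined by $(Iv)f=i\,vf$ for exploded functions $f$. For a subgroup $K\subset
N_p$, let $\mathbb RK$ be its real span, and let $\mathbb CK=\mathbb RK+I\mathbb
RK$. These are subspaces of the real tangent space $T_p\ex B$.

Let $V\subset T\ex B\otimes\mathbb C$ be a complex subbundle so that $V+\bar V$
has constant rank. Define real subbundles $E\subset D\subset T\ex B$ by
\[E\otimes\mathbb C=V\cap\bar V,\qquad D\otimes\mathbb C=V+\bar V.\]

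\begin{defn}[Standard chart]
A chart is standard for $V$ if its coordinates can be divided into three possibly
empty groups $(x,\tilde x)$, $(w,\tilde w)$, $(y,\tilde y)$, where $x$ and $y$ are
real, $w$ is complex, and $\tilde x,\tilde w,\tilde y$ are exploded coordinates,
so that $V$ is the common kernel of
\[dw,\quad d\log\tilde w,\quad dy,\quad d\log\tilde y,\quad
\overline{d\log\tilde y}.\]
\end{defn}

In a standard chart, $E$ is tangent to the first group of coordinates and $D$ is
tangent to the first two.

\begin{defn}[Rational]
A subbundle $D\subset T\ex B$ is rational if $D_p\cap\mathbb CN_p=\mathbb
C(D_p\cap N_p)$ for every $p$, and the integral vectors in $D$ form an open subset
of the set of all integral vectors in $T\ex B$.
\end{defn}

In a chart, the second condition says that if a constant vector field $\nu$ is in
$D_p\cap N_p$, then $\nu\in D_q$ at all $q$ near $p$ at which $\nu$ is still
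integral. It excludes, for example, the kernel of $dw-w\,d\log\tilde z$ on
$\mathbb C\times\ex T$.

\begin{defn}[Frobenius structure]\label{admissible}
The subbundle $V$ is a Frobenius structure if
\begin{enumerate}
\item $V$ and $D$ are involutive,
\item $E$ and $D$ are rational,
\item $\nu+iI\nu\in V$ for every integral vector $\nu\in D$.
\end{enumerate}
\end{defn}

Note that $E$ is then also involutive.

\begin{defn}[Trivial holonomy]
A subbundle $D\subset T\ex B$ has trivial holonomy at $p$ if the following holds.
Given $\nu\in D_p\cap N_p$ and a neighborhood $O$ of $I\nu$ in $T\ex B$, each point
close enough to $p$ is the starting point of a loop
$\gamma:[0,2\pi]\longrightarrow\ex B$ whose velocity stays in $D\cap O$.
\end{defn}

In other words, the circle through $p$ generated by $I\nu$ deforms to a closed
curve in every nearby leaf.

By the proof of Lemma 6.10 of \cite{iec}, each point $p$ has a chart $\mathbb
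R^n\times\et mP$ in which the real coordinates of $p$ vanish and its tropical part
is in the interior $P^\circ$. We only use charts of this kind. They identify
$N_p$ with $\mathbb Z^m$.

\begin{defn}[Type and resonance]
The type of $V$ at $p$ is $(P,K_E,K_D)$, where $K_E=E_p\cap N_p$ and $K_D=D_p\cap
N_p$. These are saturated subgroups $K_E\subset K_D\subset\mathbb Z^m$. The type is
nonresonant if $K_D$ is parallel to every face $F$ of $P$ for which
\[(F+\mathbb RK_E)\cap P=F.\]
Otherwise it is resonant.
\end{defn}

For example, a type with $K_D=0$ is nonresonant, and so is the type of the fibers
of a projection $\et m{P}\times\et k{Q}\longrightarrow\et kQ$. The two examples in
the introduction are resonant because of the vertex of $P$.

\section{Functions on strata}\label{strata}

Use coordinates $(s,\tilde z)$ on $\mathbb R^n\times\et mP$, and write
\[\tilde z_j=e^{-(r_j+i\theta_j)}\e{a_j}.\]
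A point is then an element $a\in P$ together with an element $(s,r,\theta)$ of the
group $G=\mathbb R^n\times(\mathbb C^*)^m$. We write $G$ additively, and identify
its Lie algebra $\g$ with the constant vector fields. So $\nu\in\mathbb Z^m$ stands
for $\nu\cdot\partial_r$, and $I\nu=\nu\cdot\partial_\theta$.

\begin{lemma}\label{chart}
Suppose that $n$ real functions have independent differentials at $p$, and that
the exponents at $p$ of $m$ exploded functions form a basis of $\mathbb Z^m$. Then
together they are coordinates near $p$. The chart is smooth if the functions are.
\end{lemma}

\pf
After a translation and a monomial change of coordinates, our functions define a
map $q\mapsto q+U(q)$, where $U$ has values in $\g$ and $U(p)=0$. As $dU$
annihilates $\mathbb CN_p$, the map $1+dU$ is invertible at $p$. The implicit
function theorem, Lemmas 9.3 and 9.4 of \cite{iec}, gives a unique small solution
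$g(q)\in\g$ of $g+U(q+g)=0$, with the same regularity as $U$. The inverse map is
$q\mapsto q+g(q)$.
\stop

\begin{defn}[End]
An end is a group $\mathbb R^n\times(\mathbb C^*)^k$ with $k>0$, together with a
rational polyhedral cone $\sigma\subset\mathbb R^k$ which has nonempty interior
and contains no line, and finitely many rational linear forms $\alpha_i$ which are
positive on $\sigma\setminus0$. Put
\[\psi(r)=\min_i\alpha_i\cdot r,\qquad W=\sum_ie^{-\alpha_i\cdot r}.\]
A region is a set $\Omega=\{\abs s<\epsilon,\ r\in r_0+\sigma^\circ\}$ with
$r_0\in\sigma$. Let $\cD^\lambda(\Omega)$ be the space of smooth functions whose
derivatives of each order $\geq0$ are $O(W^\lambda)$. Say that a function is in
$\cD$ if there is a region $\Omega$ so that it is in $\cD^\lambda(\Omega)$ for all
$0<\lambda<\delta$.
\end{defn}

The function $W$ is comparable to $e^{-\psi}$, so $W=O(e^{-\kappa\abs r})$ on
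$\sigma$ for some $\kappa>0$. In particular, powers of $\abs r$ may be ignored when
checking that a function is in $\cD$. The function $\log W$ is convex, and its
derivatives of positive order are bounded.

For strata of $P$, write $S\leq S'$ if $S$ is in the closure of $S'$. Let
$N_S\subset\mathbb Z^m$ be the lattice of vectors parallel to $S$. Over $S$, a
continuous function $f$ is given by a function $f_S$ on
\[G_S=G/\exp(\mathbb CN_S).\]
For $S=P^\circ$ this group is $\mathbb R^n$. For other $S$, let
$\sigma_S\subset\mathbb R^m/\mathbb RN_S$ be the tangent cone of $P$ along $S$. Let
$Q_S$ be the monoid of integral linear forms which are nonnegative on $\sigma_S$,
and let $Q_S^\circ$ be the ideal of forms which are positive on
$\sigma_S\setminus0$. We make $G_S$ an end using $\sigma_S$ and a finite set of
generators of $Q_S^\circ$.

Up to constants, the smooth monomials which do not vanish over $S$ are
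\[\zeta_\alpha=\totl{\e{-\alpha\cdot a}\tilde z^\alpha},\qquad \alpha\in Q_S,\]
where $a$ is any point of $S$. A finite generating set of them maps $\et mP$ to the
affine toric variety $X_S=\operatorname{Hom}(Q_S,\mathbb C)\subset\mathbb C^N$. The
strata $\leq S$ go to the open orbit, and the others go to its complement, which we
call the boundary. We identify $G_S$ with $\mathbb R^n$ times the open orbit. Let
$\cD^{sm}$ be the space of germs at the origin of functions on $\mathbb R^n\times
X_S$ which vanish on the boundary and extend smoothly to $\mathbb R^n\times\mathbb
C^N$.

Given a function $h$ on a region in $G_S$, define $\ext_Sh$ to be $h$ over the
strata $\leq S$, and $0$ over the other strata. It is defined near $p$, because a
basis of neighborhoods of $p$ is obtained by requiring $s$ and a generating set of
nonconstant smooth monomials to be small. Over $S$, each such neighborhood contains
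a region, and each region contains such a neighborhood.

\begin{lemma}\label{extension}
Let $S\neq P^\circ$ be a stratum.
\begin{enumerate}
\item If $f$ is regular near $p$ and vanishes over all strata $S'>S$, then
$f_S\in\cD$.
\item If $h\in\cD$, then $\ext_Sh$ is regular near $p$.
\end{enumerate}
The same holds with `smooth' and $\cD^{sm}$ in place of `regular' and $\cD$.
\end{lemma}

\pf
By Corollary 7.9 of \cite{iec}, $f$ is regular if and only if all its derivatives
are continuous and locally satisfy
\[\Delta_{\mathcal I}\nabla^kf=O(w_{\mathcal I}^\lambda)\]
for all $\lambda<\delta$ and all collections $\mathcal I$ of strata. Here
$\Delta_{\mathcal I}=\prod_{T\in\mathcal I}(1-e_T)$, and $(e_Tf)_S=f_{T\vee S}$,
where $T\vee S$ is the smallest stratum above both $T$ and $S$. The weight
$w_{\mathcal I}$ is the sum of the absolute values of generators for the monomials
vanishing over every stratum in $\mathcal I$.

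For the first statement, take $\mathcal I=\{S'>S\}$. Over $S$ we have
$\Delta_{\mathcal I}f=f$, and $w_{\mathcal I}$ is comparable to $W$.

For the second, $h$ and its derivatives extend continuously by $0$ to the boundary
of $\mathbb R^n\times X_S$. So $\ext_Sh$ and its derivatives are continuous. The
operator $e_T$ fixes $\ext_Sh$ if $T\leq S$, and annihilates it otherwise.
Therefore $\Delta_{\mathcal I}\ext_Sh=0$ unless no member of $\mathcal I$ is $\leq
S$, in which case it is $\ext_Sh$. In that case every $\zeta_\alpha$ with
$\alpha\in Q_S^\circ$ vanishes over $\mathcal I$, so $W=O(w_{\mathcal I})$ over the
strata $\leq S$. This gives the required bounds.

For the smooth version, a smooth function is by definition a smooth function of $s$
and the smooth monomials, and the boundary orbits of $X_S$ correspond to the strata
$S'>S$.
\stop

We shall use this lemma as follows. List the strata so that $S'$ comes before $S$
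whenever $S'>S$. To correct a chart over $S$, add $\ext_Sv$ to a real coordinate or
to the logarithm of an exploded coordinate. By Lemmas \ref{chart} and
\ref{extension} the result is a chart, and nothing has changed over the earlier
strata. There are finitely many strata, so we may shrink our neighborhood of $p$ at
each step.

Say that $K\subset\mathbb Z^m$ \emph{enters} $\sigma_S$ if the image of $\mathbb RK$
in $\mathbb R^m/\mathbb RN_S$ contains a nonzero vector of $\sigma_S$. This happens
exactly when the face $F=\bar S$ is not equal to $(F+\mathbb RK)\cap P$. So a type
is nonresonant if and only if
\begin{equation}\label{nonres}
\text{for every $S$, either $K_D\subset N_S$ or $K_E$ enters $\sigma_S$.}
\end{equation}

\section{Real foliations}\label{real}

\begin{lemma}\label{real lemma}
Let $D\subset T\ex B$ be involutive and rational, and put $K=D_p\cap N_p$. Suppose
that either $D$ has trivial holonomy at $p$, or $(P,K,K)$ is nonresonant. Then there
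are coordinates $(x,\tilde x,y,\tilde y)$ near $p$ in which
$D=\ker(dy,d\log\tilde y)$. If $(P,K,K)$ is nonresonant and $D$ is smooth, these
coordinates can be chosen smooth.
\end{lemma}

\pf
Make a monomial change $\tilde z=(\tilde x,\tilde y)$ so that the exponents of
$\tilde y$ are a basis of $K^\perp$. Over $P^\circ$, the subbundle $D$ depends only
on $s$, and rationality implies that it meets $\mathbb CN_p$ in $\mathbb CK$ for
small $s$. It therefore projects to an involutive subbundle on $\mathbb R^n$. Choose
coordinates $s=(x,y)$ in which this subbundle is $\ker dy$. The restriction of
$d\log\tilde y_j$ to $D$ descends to a closed form on the leaves $y=\text{const}$,
so it is the leafwise differential of a smooth function $g_j(x,y)$. Replace $\tilde
y_j$ by $e^{-g_j}\tilde y_j$. This proves the lemma over $P^\circ$.

Split $\g=\g'\oplus\g''$ into the $(x,\tilde x)$ and $(y,\tilde y)$ directions. Near
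$p$, our subbundle is spanned by the vector fields
\[X_c=c+Ac,\qquad c\in\g',\]
where $A$ is a function with values in $\operatorname{Hom}(\g',\g'')$. Their brackets
lie in $D\cap\g''=0$, so they commute, and
\begin{equation}\label{closed}X_c(Ac')=X_{c'}(Ac).\end{equation}
Suppose that $A$ vanishes over all strata before $S$ in our list. From now on we work
on $G_S$, where Lemma \ref{extension} gives $A\in\cD$. It suffices to find a
$\g''$ valued function $v\in\cD$ so that
\begin{equation}\label{real equation}X_cv=-Ac\qquad\text{for all }c,\end{equation}
because after $\ext_Sv$ is added to the $\g''$ coordinates, these are constant along
$D$ over $S$. In the smooth case $A\in\cD^{sm}$, and we need $v\in\cD^{sm}$.

By rationality, $A$ annihilates $\g'\cap\mathbb CN_S=\mathbb C(K\cap N_S)$. We may
therefore regard $c$ as an element of the image $\mathfrak h$ of $\g'$ in the Lie
algebra of $G_S$. The time $1$ flow of $X_c$ is $\Phi_c(q)=q+c+\beta(q,c)$, where
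$\beta\in\g''$ is determined by
\begin{equation}\label{ode}
\frac d{dt}\beta(q,tc)=A\bigl(q+tc+\beta(q,tc)\bigr)c,\qquad\beta(q,0)=0.
\end{equation}
As the flows commute,
\begin{equation}\label{cocycle}
\beta(q,c+c')=\beta(q,c')+\beta(\Phi_{c'}q,c).
\end{equation}

Let $\Omega_0$ be a region, with radius $\epsilon$ in $s$, on which the estimates for
$A$ hold. Choose $\xi_0\in\sigma_S^\circ$, and for $j=1,\dotsc,4$ put
\[\Omega_j=\{\abs s<2^{-j}\epsilon,\ r\in(R+j)\xi_0+\sigma_S^\circ\}.\]
For large $R$, the distance from $\Omega_j$ to the complement of $\Omega_{j-1}$ is at
least some $\eta>0$ independent of $R$. Consider segments $q+[0,1]c$ in $\Omega_1$
for which the angular part of $c$ is bounded by a fixed constant, and put
\[m_\lambda(q,c)=\abs c\int_0^1W(q+tc)^\lambda dt.\]
Since $W=O(e^{-\kappa\abs r})$, the quantity $m_{\delta/2}$ tends to $0$ uniformly as
$R\rightarrow\infty$. Fix $R$ large. Then (\ref{ode}) can be solved along all these
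segments, with $\abs\beta<\eta/4$. Differentiating (\ref{ode}) in $q$ and applying
Gronwall's inequality shows, by induction on the order, that every $q$ derivative of
$\beta$ is bounded. Substituting these bounds back into (\ref{ode}) gives
\begin{equation}\label{transport}
\abs{\partial_q^k\beta(q,c)}\leq C_{k,\lambda}\,m_\lambda(q,c)
\qquad\text{for all $k$ and }\lambda<\delta.
\end{equation}
There are three cases. By (\ref{nonres}), the third does not occur if $(P,K,K)$ is
nonresonant.

\medskip
\emph{Case 1: $K\subset N_S$.} Here $\mathfrak h$ consists of the $x$ directions. Put
$v(q)=\beta(q,-x(q))$. Equation (\ref{cocycle}) gives
$v(\Phi_cq)=v(q)-\beta(q,c)$, which implies (\ref{real equation}). By
(\ref{transport}), $v\in\cD$.

If $A\in\cD^{sm}$, extend it smoothly to $\mathbb R^n\times\mathbb C^N$. The group $G$
acts smoothly on this space, so (\ref{ode}) is an ordinary differential equation
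depending smoothly on $q\in\mathbb R^n\times\mathbb C^N$. Its right hand side vanishes
when $q$ is in the boundary of $\mathbb R^n\times X_S$. So $v\in\cD^{sm}$.

\medskip
\emph{Case 2: $K$ enters $\sigma_S$.} Choose $\xi\in K$ with image in
$\sigma_S\setminus0$. Then $W(q+t\xi)\leq e^{-t}W(q)$, so (\ref{transport}) shows that
\[v(q)=\lim_{t\rightarrow\infty}\beta(q,t\xi)
=\int_0^\infty(A\xi)(\Phi_{t\xi}q)\,dt\]
converges along with its derivatives, and is in $\cD$. Using (\ref{closed}),
\[X_cv=\int_0^\infty\bigl(X_\xi(Ac)\bigr)\circ\Phi_{t\xi}\,dt=-Ac.\]

Suppose that $A\in\cD^{sm}$, and put $\tau=e^{-t}$. Translation by $t\xi$ multiplies
$\zeta_\alpha$ by $\tau^{\alpha\cdot\xi}$, and $\alpha\cdot\xi$ is a nonnegative
integer. So (\ref{ode}) becomes
\[\frac{d\beta}{d\tau}=-\tau^{-1}\hat A(\tau,\beta,q),\]
where $\hat A$ is smooth for $\tau\in[0,1]$ and for $q$ near the origin of $\mathbb
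R^n\times\mathbb C^N$. Some $\alpha\cdot\xi$ is positive, so $\hat A(0,\beta,q)=0$ for
$q\in\mathbb R^n\times X_S$. For these $q$ we may replace the right hand side by
$-\tau^{-1}(\hat A(\tau,\beta,q)-\hat A(0,\beta,q))$. This is smooth everywhere, and
vanishes when $q$ is in the boundary. Solving from $\tau=1$ to $\tau=0$ shows that
$v\in\cD^{sm}$.

\medskip
\emph{Case 3: neither of the above.} We first check that $\beta(q,2\pi I\nu)=0$ for
$\nu\in K$ and $q$ near $p$. Take a loop through $q$ as in the definition of trivial
holonomy. Its projection to the $(x,\tilde x)$ coordinates has velocity close to
$I\nu$, so it has winding vector $\nu$. It is therefore joined to the circle generated
by $I\nu$ by a small linear homotopy fixing the base point. As $A$ is small and $D$ is
involutive, the paths in this homotopy lift to paths tangent to $D$ which start at $q$
and all have the same endpoint. So the lift of the circle is closed. Since $\beta$ is
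small, it vanishes.

By (\ref{cocycle}), after shrinking $\Omega_0$ we may now regard $c$ as an element of
the group $H=\mathfrak h/2\pi IK$. Let $\chi\geq0$ be a function with bounded
derivatives which is $1$ on $\Omega_3$ and is supported in $\Omega_2$. Put $\rho=\chi
W^{-\delta}$. For $q\in\Omega_4$, average $\beta$ over the leaf through $q$:
\[v(q)=\frac1{M(q)}\int\beta(q,c)\,\rho(\Phi_cq)\,dc,\qquad
M(q)=\int\rho(\Phi_cq)\,dc.\]
The integrals are over $H_q=\{c\in H:q+c\in\Omega_1\}$, and the integrands vanish near
the boundary of $H_q$. Translation invariance of $dc$ and (\ref{cocycle}) give
$v(\Phi_{c}q)=v(q)-\beta(q,c)$ for small $c$. So $v$ solves (\ref{real equation}).

It remains to estimate $v$. Because $K$ does not enter $\sigma_S$, the diameter of $H_q$
is $O(\abs{r(q)})$. Let $W_q\leq W(q)$ be the infimum of $W$ on $q+H_q$. We claim that
\[M(q)\geq C^{-1}W_q^{-\delta}.\]
Hoffman's lemma \cite{Hoffman} states that the distance from a point to a nonempty
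polyhedron is at most a constant times the amount by which the point violates the
defining inequalities, and that this constant depends only on their linear parts. So
each point of $q+H_q$ is within a bounded distance of a point of $(q+H)\cap\Omega_4$.
Around the corresponding $c$ there is a ball of radius $\eta/2$ on which
$\chi(\Phi_cq)=1$. As $W$ changes by a bounded factor over a bounded distance, the claim
follows.

Convexity of $\log W$ gives $m_\lambda(q,c)\leq\abs c\,(W(q)^\lambda+W(q+c)^\lambda)$.
So up to powers of $\abs{r(q)}$, each derivative of $M$ is $O(W_q^{-\delta})$, and by
(\ref{transport}) each derivative of the numerator of $v$ is bounded by a constant times
\[W(q)^\lambda W_q^{-\delta}+W_q^{\lambda-\delta}\leq2W(q)^\lambda W_q^{-\delta}.\]
The quotient rule now gives $v\in\cD$.
\stop

\section{The $\dbar$ equation on an end}\label{complex}

Consider an end whose group is a product $H\times H''$, where $H=\mathbb C^k\times(\mathbb
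C^*)^l$. The cone $\sigma$ need not be a product. Use complex coordinates
$Z=(w,r'+i\theta')$ on $H$. Write $b$ for a point of $H''$, and $r''$ for its $r$
coordinates. Suppose that we have vector fields and functions
\begin{equation}\label{data}
L_j=\frac\partial{\partial\bar Z_j}+\sum_i\mu_{ij}\frac\partial{\partial Z_i},\qquad f_j,
\qquad\text{with }[L_i,L_j]=0\text{ and }L_if_j=L_jf_i.
\end{equation}
Where $\mu$ is small, the classical Newlander--Nirenberg theorem \cite{NN} shows that the
$L_j$ define a complex structure on each fiber $H\times\{b\}$. Identify $(0,q)$ forms on a
fiber with their components in the frame $L_j$. Then $f$ is a $\dbar_b$ closed form, and
the equation $\dbar_bv=f$ means $L_jv=f_j$.

\begin{lemma}\label{one weight}
If $\mu,f\in\cD$, there is a region $\Omega$ so that for each $0<\lambda<\delta$, the
equations $L_jv=f_j$ have a solution in $\cD^\lambda(\Omega)$.
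\end{lemma}

\pf
The equations are linear over functions of $b$. Using a partition of unity in $r''$ with
bounded derivatives, it suffices to solve them for $\abs{r''-r_0''}<1$, with estimates
uniform in $r_0''$. Let $\ell_i(r)\geq0$ be the inequalities defining $\sigma$. In this
proof, $\ell_i$, $W$ and $\abs r$ are evaluated at $(r',r_0'')$, so they are functions on
$H$ independent of $b$. Fix a small $\epsilon$, and for a large constant $R$ define
\[u=\frac{\abs w^2}{\epsilon^2}+\sum_i\frac R{\ell_i},\qquad
Y=\{\ell_i>0\text{ for all }i,\ u<1\}\subset H,\]
\[\phi=\frac1{1-u}-\sum_i\sqrt{\ell_i},\qquad
\Lambda=\frac1{1-u}+\sum_i\sqrt{\ell_i},\qquad
\varphi=2\phi+2\lambda\log W.\]
On $Y$ we have $\ell_i>R$, so $\mu$ and $f$ are defined there. The function $\Lambda$ is
proper on $Y$, and $\abs r\leq C\Lambda^2$.

\medskip
\emph{The metric.} The $\ell_i$ span the linear forms in $r$. So for the standard complex
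structure, $i\partial\dbar u$ is at least $C^{-1}\abs r^{-3}$ times the Euclidean form,
$i\partial\dbar\ell_i=0$, and $i\partial\dbar\log W\geq0$. The first and second derivatives
of these functions are bounded independently of $R$. Passing to the complex structure over
$b$ therefore changes these forms by errors which are exponentially small in $\abs r$. The
Ricci form $\operatorname{Ric}(dV)$ of the Euclidean volume $dV$ in that complex structure
is also exponentially small, because it is a smooth expression in the $2$-jet of $\mu$ which
vanishes when $\mu=0$. Choose $R$ so large that all these errors are much smaller than
$i\partial\dbar u$. This choice is independent of $\lambda$ and $r_0''$. Then for the
complex structure over $b$,
\begin{equation}\label{metric}
\omega_b:=i\partial\dbar\phi\geq\frac12i\partial\dbar u
+\frac{2\,i\partial u\wedge\dbar u}{(1-u)^3}
+\sum_i\frac{i\partial\ell_i\wedge\dbar\ell_i}{4\ell_i^{3/2}},
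\end{equation}
\begin{equation}\label{curvature}
i\partial\dbar\varphi+\operatorname{Ric}(dV)\geq\omega_b.
\end{equation}
The last two terms of (\ref{metric}) give
\begin{equation}\label{gradient}\abs{d\Lambda}_{\omega_b}^2\leq C\Lambda.\end{equation}
So $\sqrt\Lambda$ is proper and has bounded gradient, and $\omega_b$ is a complete K\"ahler
metric on $Y$.

Give $(0,q)$ forms the norm $\norm h^2=\int_Y\abs h_{\omega_b}^2e^{-\varphi}dV$, and let
$\Box_b=\dbar_b\dbar_b^*+\dbar_b^*\dbar_b$. This is the usual norm on $(k+l,q)$ forms with
values in the anticanonical bundle, for the Hermitian metric whose curvature is the left hand
side of (\ref{curvature}). On a complete K\"ahler manifold $\Box_b$ is essentially
self-adjoint, and the Bochner--Kodaira--Nakano inequality gives $\Box_b\geq q$; see Chapters
VII and VIII of \cite{Demailly}.

\medskip
\emph{Inverting $\Box_b$ on rapidly decreasing forms.} Let $\cS$ be the space of smooth forms
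$h$ on $Y$ for which all the seminorms
\[\sup_Y\Lambda^ae^{-\varphi/2}\abs{\nabla^jh}\]
are finite, where $\nabla$ is the Euclidean derivative of the components. This space does not
depend on $b$. The coefficients of $\omega_b$, its inverse, $\dbar_b^*$ and $\Box_b$ are
bounded by powers of $\Lambda$, and so is each of their derivatives in $Z$ and $b$. So these
operators and their derivatives in $b$ act on $\cS$, with uniform bounds.

We claim that for $q\geq1$ the inverse $\Box_b^{-1}$ also acts on $\cS$ with uniform bounds.
Let $\Box_bh=g\in\cS$ with $h\in L^2$. Put $\eta=(C_a+\min(\Lambda,T))^a$. By
(\ref{gradient}), we may choose $C_a$ so that $\abs{\dbar\eta}\leq\eta/2$ for all $T$. As
$\eta$ is bounded and Lipschitz,
\[\begin{split}\norm{\eta h}^2\leq\norm{(\dbar_b+\dbar_b^*)(\eta h)}^2
&=\Re\langle g,\eta^2h\rangle+\norm{\abs{\dbar\eta}h}^2\\
&\leq\norm{\eta g}\norm{\eta h}+\tfrac14\norm{\eta h}^2.\end{split}\]
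Letting $T\rightarrow\infty$ gives $\norm{\Lambda^ah}\leq C_a'\norm{\Lambda^ag}$. The right
hand side is bounded by a seminorm of $g$, because a large negative power of $\Lambda$ has
uniformly bounded integral. Now apply interior elliptic estimates on Euclidean balls whose
radius is a small constant times a large negative power of $\Lambda$. These balls lie in $Y$,
and $\varphi$ and $\log\Lambda$ have bounded oscillation on them. The principal symbol of
$\Box_b$ is scalar, and the constants in the estimates depend polynomially on the inverse
radius, the inverse ellipticity constant and the bounds for the coefficients. They are
therefore bounded by powers of $\Lambda$. As $a$ is arbitrary, the claim follows.

\medskip
\emph{The solution.} The identity
\[\Box_b^{-1}-\Box_{b'}^{-1}=\Box_b^{-1}(\Box_{b'}-\Box_b)\Box_{b'}^{-1}\]
now shows that $\Box_b^{-1}$ depends smoothly on $b$, and that its derivatives are uniformly
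bounded on $\cS$. The form $f$ and its derivatives in $b$ are uniformly bounded in $\cS$.
Indeed, they are $O(W^{\lambda'})$ for some $\lambda'>\lambda$, and
$W^{\lambda'-\lambda}e^{-\phi}$ decreases faster than any power of $\Lambda$. Put
\[v=\dbar_b^*\Box_b^{-1}f.\]
As $\dbar_b$ commutes with $\Box_b$ and $\dbar_bf=0$, we have $\dbar_b\Box_b^{-1}f=0$. So
$\dbar_bv=f$. Every derivative of $v$ in $Z$ and $b$ is $O(e^{\varphi/2})$, which is
$O(W^\lambda)$ where $u<\frac12$. There is a region on which $u<\frac12$ for every $r_0''$
within distance $1$ of $r''$. This is the required $\Omega$.
\stop

The solution just constructed depends on $\lambda$. To avoid a loss in $\delta$, we need one
solution that works for all $\lambda$. We obtain it using the integrality of the exponents of
holomorphic monomials.

\begin{lemma}\label{all weights}
If $\mu,f\in\cD$, the equations $L_jv=f_j$ have a solution in $\cD$.
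\end{lemma}

\pf
First we reduce to the case $\mu=0$. As the $L_j$ commute, Lemma \ref{one weight} applies with
$f_j=-\mu_{ij}$. It gives $v_i\in\cD^{\delta/2}$ so that $L_j(Z_i+v_i)=0$. On a region far
enough out in $\sigma$, the map $(Z,b)\mapsto(Z+v,b)$ is $C^1$ close to the identity. It is
then a diffeomorphism onto a set containing a region, and both it and its inverse have bounded
derivatives and move points a bounded distance. So it preserves $\cD$, and we may use it to
assume that $L_j=\partial/\partial\bar Z_j$.

Let $\sigma'=\sigma\cap\{r''=0\}$. Subdivide $\sigma'$ into rational cones on which $\psi$ is
linear, and let $\xi_i$ be integral generators for these cones. Choose $\lambda_0<\delta$ so
that none of the intervals $[\lambda_0\psi(\xi_i),\delta\psi(\xi_i))$ contains an integer. Then
for any integral linear form $\alpha$,
\begin{equation}\label{gap}
\alpha\geq\lambda_0\psi\text{ on }\sigma'\quad\Longrightarrow\quad
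\alpha\geq\delta\psi\text{ on }\sigma'.
\end{equation}
Choose $\lambda_0<\lambda_1<\dotsb$ converging to $\delta$, and solutions
$v_j\in\cD^{\lambda_j}(\Omega)$ from Lemma \ref{one weight}. The difference $h_j=v_{j+1}-v_j$ is
in $\cD^{\lambda_j}(\Omega)$ and is holomorphic in $Z$. Multiply $h_j$ by a cutoff function of
$r''$ with large compact support, and then take a large partial sum of its Fourier series in
$\theta'$. This gives $g_j\in\cD^{\lambda_j}(\Omega)$, holomorphic in $Z$, so that
\[\abs{\nabla^i(h_j-g_j)}\leq2^{-j}W^{\lambda_{j-1}}\qquad\text{for }i\leq j.\]

We claim that $g_j\in\cD^\delta(\Omega)$. Each nonzero Fourier term of $g_j$ is in
$\cD^{\lambda_j}(\Omega)$, and has the form $c(w,b)e^{-\alpha\cdot(r'+i\theta')}$. Its decay along
rays in $\sigma'$ gives $\alpha\geq\lambda_j\psi$ on $\sigma'$, so (\ref{gap}) applies. The part of
the closure of $\Omega$ where $r''$ is bounded consists of translates of a bounded subset by
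vectors $\xi\in\sigma'$. Translation by $\xi$ multiplies our term and each of its derivatives by
$e^{-\alpha\cdot\xi}\leq e^{-\delta\psi(\xi)}$. This proves the claim.

The function $v=v_1+\sum_{j\geq1}(h_j-g_j)$ solves our equations. For every $J$,
\[v=v_J-\sum_{j<J}g_j+\sum_{j\geq J}(h_j-g_j)\in\cD^{\lambda_{J-1}}(\Omega),\]
so $v\in\cD$.
\stop

There is a smooth version when the fibers have no torus directions. Some care is needed,
because (\ref{data}) holds only for parameters in a singular set.

\begin{lemma}\label{smooth dbar}
Suppose that $H=\mathbb C^k$, that $H''$ is $\mathbb R^{n'}$ times the open orbit of $X_S$, and
that $\mu,f\in\cD^{sm}$. Then the equations $L_jv=f_j$ have a solution in $\cD^{sm}$.
\end{lemma}

\pf
Extend $\mu$ and $f$ smoothly to parameters $b\in\mathbb R^{n'}\times\mathbb C^N$. Let $X$ be a
small compact neighborhood of $0$ in $\mathbb R^{n'}\times X_S$. Repeat the proof of Lemma
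\ref{one weight} on the ball $\abs w<\epsilon$, omitting $\ell_i$ and $W$. The errors are small
because $\mu$ vanishes at $b=0$. The formulas for the coefficients of $\dbar_b^*$ and $\Box_b$ make
sense for all small $b$, and give smooth families of operators on $\cS$. For $b\in X$, the inverse
$\Box_b^{-1}$ exists and is uniformly bounded on $\cS$, and $v=\dbar_b^*\Box_b^{-1}f$ is a solution.
It vanishes on the boundary because $f$ does. It remains to extend $\Box_b^{-1}f$ smoothly off $X$.

For $b\in X$, there is a unique formal power series $T_b$ in $b'-b$ with coefficients in $\cS$
which solves $\Box_{b'}T_b=f_{b'}$. Its coefficients are found recursively using $\Box_b^{-1}$, and
each is bounded in $\cS$ uniformly in $b$. Let $T_b^d$ be its truncation in degree $d$. For
$b,b_1\in X$ and $j\leq d$, the derivatives of order $j$ of
\[\Box_{b'}\bigl(T_b^d(b')-T_{b_1}^d(b')\bigr)\]
at $b'=b_1$ are $O(\abs{b-b_1}^{d+1-j})$ in $\cS$, by Taylor's theorem. The Leibniz rule, the bounds
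on $\Box_{b_1}^{-1}$ and induction on $j$ give the same estimate for the derivatives of
$T_b^d-T_{b_1}^d$. The seminorms of $\cS$ control all derivatives in $w$ on $\abs w\leq\epsilon/2$.
So the $T_b$ satisfy the hypotheses of Whitney's extension theorem \cite{Whitney} on $\{\abs
w\leq\epsilon/2\}\times X$, and are the Taylor series of a smooth function.
\stop

\section{Standard coordinates}

\begin{thm}\label{main}
Let $\ex B$ be a $\C\infty\delta$ exploded manifold, where $0<\delta\leq1$. Let $V\subset T\ex
B\otimes\mathbb C$ be a $\C\infty\delta$ subbundle so that $V+\bar V$ has constant rank.
\begin{enumerate}
\item There is a standard $\C\infty\delta$ chart for $V$ near $p$ if and only if $V$ is a Frobenius
structure near $p$, and both $E$ and $D$ have trivial holonomy at $p$.
\item If $\ex B$ is smooth and $V$ is a smooth Frobenius structure whose type at $p$ is nonresonant,
then there is a smooth standard chart near $p$.
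\item For each resonant type, there is a smooth Frobenius structure of that type at some point $p$
which has a standard $\C\infty1$ chart near $p$, but no smooth one.
\end{enumerate}
\end{thm}

\pf
In a standard chart, $E$ and $D$ are constant. Over $S$ they meet $\mathbb CN_S$ in $\mathbb
C(K_E\cap N_S)$ and $\mathbb C(K_D\cap N_S)$. The vector $\nu+iI\nu$ annihilates $d\log\tilde w$, and
the orbits of $I\nu$ are closed. So the conditions in the first statement are necessary. We now prove
that they are sufficient, and prove the second statement at the same time.

Apply Lemma \ref{real lemma} to $D$ and to $E$. If $(P,K_E,K_D)$ is nonresonant, then (\ref{nonres})
shows that $(P,K_D,K_D)$ and $(P,K_E,K_E)$ are too, so the smooth version of that lemma applies for
the second statement. Let $(y,\tilde y)$ be the first integrals obtained for $D$. From those obtained
for $E$, choose real functions $s'$ and monomials $\tilde w$ so that $ds',dy$ are a basis for the
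annihilator of $E_p+\mathbb CN_p$, and the exponents of $\tilde w,\tilde y$ are a basis of $K_E^\perp$.
By Lemma \ref{chart}, we may add functions $(x,\tilde x)$ to obtain a chart. The three groups of
coordinates give a splitting
\[\g=\g'\oplus\g^c\oplus\g'',\qquad\text{with }E=\g'\text{ and }D=\g'\oplus\g^c.\]
Now $V$ is given by a complex structure $J$ on $\g^c$ at each point. As $V$ is involutive, $J$ is
constant along $\g'$. We shall only modify $s'$ and $\tilde w$, by functions constant along $\g'$, so
$E$ and $D$ will keep this form.

Over $P^\circ$, the structure $J$ depends only on $(s',y)$. It equals $I$ in the $\tilde w$ directions,
by the last condition of Definition \ref{admissible}. It therefore descends to an integrable complex
structure in the variables $s'$, with parameters $y$. Nirenberg's theorem \cite{Nirenberg} gives
holomorphic coordinates $w(s',y)$. The form $\dbar_J\log\tilde w_j$ descends to a $\dbar$ closed form in
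$w$, which by Dolbeault's lemma with parameters is $\dbar g_j(w,y)$. After replacing $\tilde w_j$ by
$e^{-g_j}\tilde w_j$, our chart is standard over $P^\circ$.

Near $p$, the bundle $V$ is now spanned by $\g'$ and by commuting vector fields
\[L_c=c+\mu c,\qquad c\in(\g^c)^{0,1},\quad\mu c\in(\g^c)^{1,0},\]
where $\mu$ is constant along $\g'$. Suppose that $\mu$ vanishes over all strata before $S$ in our list.
Then $\mu_S\in\cD$, or $\mu_S\in\cD^{sm}$ in the smooth case. It suffices to find $v$ in the same space,
constant along $\g'$, so that
\begin{equation}\label{complex equation}L_cv=-\mu c\qquad\text{on }G_S.\end{equation}
Indeed, adding $\ext_Sv$ to $(w,-\log\tilde w)$ then makes the chart standard over $S$.

If $K_E$ enters $\sigma_S$, there is a ray from each point along which $\mu_S$ is constant and tends to
$0$. So $\mu_S=0$, and there is nothing to do.

Otherwise, let $\bar G$ be the quotient of $G_S$ by the image of $\exp\g'$, and let $\bar\sigma$ be the
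image of $\sigma_S$. The projection $\sigma_S\longrightarrow\bar\sigma$ has compact fibers, and
$\bar\sigma$ contains no line. Define $\bar\psi$ on $\bar\sigma$ to be the maximum of $\psi$ on these
fibers. It is concave, homogeneous, rational and piecewise linear, and it is positive away from $0$. So
it is a minimum of linear forms which make $\bar G$ an end. The fibers of a region of $G_S$ over $\bar G$
are connected, so $\mu_S$ descends to $\bar G$. Using the best bound available on each fiber shows that it
is in $\cD$ there. Conversely, $\bar\psi\geq\psi$, so functions in $\cD$ on $\bar G$ pull back to functions
in $\cD$ on $G_S$.

The image $H$ of $\exp\g^c$ in $\bar G$ is the product of the $w$ directions with a subtorus, so it is a
direct factor of $\bar G$. The kernel of the map from $\g^c$ to the Lie algebra of $H$ is the projection of
$\mathbb C(K_D\cap N_S)$ to $\g^c$. By the last condition of Definition \ref{admissible}, $\mu_S$
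annihilates the $(0,1)$ part of this kernel. So the $L_c$ descend to vector fields of the form
(\ref{data}). Because they commute, each component of the right hand side of (\ref{complex equation})
satisfies the condition on $f$ in (\ref{data}). Lemma \ref{all weights} now solves
(\ref{complex equation}). In the smooth nonresonant case, (\ref{nonres}) gives $K_D\subset N_S$. Then $H$
consists only of the $w$ directions, and Lemma \ref{smooth dbar} gives a solution in $\cD^{sm}$. This proves
the first two statements.

\medskip
For the third, let $V_0$ be the standard structure on $\et mP$ with a given resonant type. Choose $S$
violating (\ref{nonres}). As $K_E$ does not enter $\sigma_S$, there is some $\alpha\in Q_S^\circ\cap
K_E^\perp$, and $V_0$ annihilates $\zeta_\alpha$. As $K_D\not\subset N_S$, there are $\nu\in K_D$ and
$\gamma\in N_S^\perp$ with $\gamma\cdot\nu\neq0$. On $\mathbb C\times\et mP$, let $V$ be spanned by the smooth
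vector fields
\[\frac\partial{\partial\bar w}\qquad\text{and}\qquad
c+\zeta_\alpha\,(\gamma\cdot dr)(c)\frac\partial{\partial w}\quad\text{for constant }c\in V_0.\]
By Lemmas \ref{chart} and \ref{extension}, the functions
\[w-\ext_S\bigl((\gamma\cdot r)\zeta_\alpha\bigr)\qquad\text{and}\qquad\tilde z\]
are $\C\infty1$ coordinates near $p$. They are standard for $V$, so $V$ is a Frobenius structure with the
given type.

Let $f$ be a smooth complex valued function near $p$ which is annihilated by $V$. Then $f_S$ has a Taylor
expansion
\[\sum c_{\alpha'\alpha''}(w)\,\zeta_{\alpha'}\bar\zeta_{\alpha''},\qquad\alpha',\alpha''\in Q_S.\]
The coefficients are unique, because the $\zeta_{\alpha'}\bar\zeta_{\alpha''}$ are distinct characters of the
torus. The vector field $c=\nu+iI\nu$ is in $V_0$, and multiplies $\zeta_{\alpha'}\bar\zeta_{\alpha''}$ by
$-2\alpha''\cdot\nu$. So the coefficient of $\zeta_\alpha$ in the equation
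\[cf+(\gamma\cdot\nu)\zeta_\alpha\frac{\partial f}{\partial w}=0\]
gives $\partial c_{00}/\partial w=0$. As also $\partial f/\partial\bar w=0$, we have $df=0$ at $p$. A standard
chart at $p$ has no coordinate $x$, because $E_p\subset\mathbb CN_p$. It must therefore have a coordinate $w$ or
$y$, which is annihilated by $V$ and has nonzero differential at $p$. So no standard chart is smooth.
\stop

The exponent $\delta$ in the first statement cannot be increased, since on a smooth exploded manifold $V$ is as
regular as any of its standard charts.

\begin{example}[Flows]\end{example}
Let $v$ be a vector field on $\ex B$, and let $V$ be spanned by $\frac\partial{\partial t}+v$ on $\mathbb
R\times\ex B$. This is a Frobenius structure with $K_D=0$. A standard chart has a single coordinate $x$, which by
Lemma \ref{chart} we may take to be $t$. The flow is then translation in $x$. So the flow of $v$ is smooth if $v$
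is, which is Theorem 6.9 of \cite{iec}, and it is $\C\infty\delta$ if $v$ is.

\begin{example}[Holonomy]\end{example}
For real foliations, the nonresonant types are also exactly those for which the holonomy is automatically
trivial. Suppose that $(P,K,K)$ is resonant, and choose $S,\alpha,\gamma,\nu$ as in the proof above. On $\mathbb
R\times\et mP$, the vector fields
\[c+\abs{\zeta_\alpha}^2(\gamma\cdot d\theta)(c)\frac\partial{\partial y},\qquad c\in\mathbb CK,\]
commute. They span a rational subbundle, because over each stratum $S'$ either $\zeta_\alpha=0$ or $\gamma$
annihilates $N_{S'}$. Consider a path in a leaf over $S$ whose projection to $\et mP$ is a loop with winding
vector $\nu$. Along this path $y$ changes by $2\pi\abs{\zeta_\alpha}^2\gamma\cdot\nu\neq0$, so the holonomy is not
trivial.

\begin{cor}
Let $J$ be a $\C\infty\delta$ almost complex structure on $\ex B$. Then $\ex B$ has an atlas of $\C\infty\delta$
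charts making it a holomorphic exploded manifold with complex structure $J$ if and only if the Nijenhuis tensor of
$J$ vanishes.

Similarly, let $\pi:\ex B\longrightarrow\ex F$ be a family, and let $J$ be a $\C\infty\delta$ almost complex
structure on $\ker d\pi$ with vanishing Nijenhuis tensor. Then near each point of $\ex B$ there are
$\C\infty\delta$ coordinates $(w,\tilde w,y,\tilde y)$ so that $(y,\tilde y)$ are pulled back from a chart on
$\ex F$, and $(w,\tilde w)$ are holomorphic on the fibers.
\end{cor}

\pf
Consider a family first. As $d\pi$ is surjective on both tangent vectors and integral vectors, Lemma \ref{chart}
allows us to complete the pullback $(y,\tilde y)$ of a chart at $\pi(p)$ to a chart at $p$. So $D=\ker d\pi$ is
rational and has trivial holonomy. Let $V$ be the $(0,1)$ bundle of $J$, so that $E=0$. The definition of an almost
complex structure in \cite{iec} requires $J\nu=I\nu$ for integral vectors $\nu$. So $V$ is a Frobenius structure,
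and Theorem \ref{main} applies. Its proof leaves $(y,\tilde y)$ unchanged.

When $\ex F$ is a point, we must also check that the transition maps between standard charts are holomorphic in the
sense of \cite{iec}. It suffices to show that a regular function $f$ with $\dbar f=0$ in a standard chart is a
holomorphic function of $w$ and the smooth monomials. Subtract from $f$ its restriction over $P^\circ$, which is a
holomorphic function of $w$. Applying Lemma \ref{extension} to each stratum in turn writes the remainder as
$\sum_S\ext_Sh_S$, where $h_S\in\cD$ is holomorphic. As $X_S$ is normal, $h_S$ extends holomorphically by $0$ over
the boundary. It is therefore locally the restriction of a holomorphic function of $w$ and the $\zeta_\alpha$.

Conversely, the Nijenhuis tensor vanishes in any holomorphic chart.
\stop

\end{document}
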